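\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{{\bf A short proof of non-universality for first passage percolation on log-correlated Gaussian fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Zhang proved that, for first passage percolation on the exponential of the $K$-coarse modified branching random walk, the distance exponent between typical vertices can be made arbitrarily close to $1$ by taking $K$ large. We give a short, self-contained proof. A recursion for one negative moment bounds the weight of connected sets from below. Applied to paths, this gives the lower bound on the distance. Applied to cut sets, it gives the upper bound through the width-length inequality, so that no path has to be constructed. The same proof extends the theorem from $\gamma<1/2$ to $\gamma\le\sqrt{\log 2}$, and this range is optimal.
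\end{abstract}

\section{Introduction}

Let $N=2^n$ and $V_N=\{0,\ldots,N-1\}^2$, and let $\{\varphi_z:z\in V_N\}$ be a Gaussian field. For $\gamma>0$, the first passage percolation (FPP) distance and the discrete Liouville measure of the field are
$$
d_\gamma(u,v)=\min_P\sum_{z\in P}e^{\gamma\varphi_z},\qquad
\mu_\gamma(u)=\frac{e^{\gamma\varphi_u}}{\sum_{z\in V_N}e^{\gamma\varphi_z}},
$$
where $P$ runs over the nearest-neighbor paths from $u$ to $v$ in $V_N$.

Ding and Zhang \cite{DZ18} asked whether the growth exponent of $d_\gamma(u,v)$, for $u$ and $v$ sampled independently from $\mu_\gamma$, is the same for all log-correlated fields. They gave a negative answer by exhibiting log-correlated fields with exponent as close to $1$ as one wishes. For the Gaussian free field and small $\gamma$, the exponent is less than $1$ by a theorem of Ding and Goswami \cite{DG19}. The purpose of this article is to simplify the proof of the main theorem of \cite{DZ18}.

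\smallskip

\noindent{\bf $K$-coarse modified branching random walk.} The fields of \cite{DZ18} are obtained from the modified branching random walk (MBRW) of \cite{BZ12} by keeping one scale out of every $k$. Let $K=2^k$ with $k$ a positive integer, and let $m=\lfloor n/k\rfloor$. An $\ell\times\ell$ box is a translate of $\{0,\ldots,\ell-1\}^2$ in $\Z^2$. To every $j\ge0$ and every $K^j\times K^j$ box $B$, attach an independent centered Gaussian variable $b_B$ of variance $K^{-2j}$. The \emph{$K$-coarse MBRW} is
\begin{equation}\label{eq-field}
\varphi_z=\sum_{j=0}^{m-1}\psi_{j,z},\qquad\mbox{where }\ \psi_{j,z}=\sqrt k\sum_{K^j\times K^j\text{ boxes }B\ni z}b_B .
\end{equation}
The layers $\psi_j$ are defined for all $j\ge0$ and on all of $\Z^2$. From now on, $d_\gamma$ and $\mu_\gamma$ refer to this field.

\begin{theorem}\label{thm-main}
There is an absolute constant $C$ with the following property. Let $0<\gamma\le\sqrt{\log2}$, $\e\in(0,1)$ and $\rho=\e^2/400$. For every $K=2^k$ with $k\ge C\e^{-2}$,
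$$
\lim_{N\to\infty}\P\Big(\mu_\gamma\times\mu_\gamma\big(\{(u,v):N^{1-\e}\le d_\gamma(u,v)\le N^{1+\e}\}\big)\ge1-N^{-\rho}\Big)=1 .
$$
\end{theorem}

\begin{remark}\label{rem-sharp}
Since $\sqrt{\log2}=0.83\ldots$, this contains \cite[Theorem 1.2]{DZ18}, which is the case $\gamma<1/2$ with unspecified $K(\e)$ and $\rho(\e)$. The threshold in $\gamma$ was left open in \cite[Remark 1.3]{DZ18}. It equals $\sqrt{\log 2}$: if $\gamma>(1+\e)\sqrt{\log2}$, then for every $K$ the mass $\mu_\gamma\times\mu_\gamma(\{d_\gamma\le N^{1+\e}\})$ tends to $0$ in probability. We check this in Section~\ref{S.sharp}.
\end{remark}

Both bounds in Theorem~\ref{thm-main} come from a single estimate. Write $|z|$ for the $\ell_\infty$-norm of $z\in\Z^2$. A \emph{$*$-path} is a sequence of vertices in which consecutive ones are at $\ell_\infty$-distance $1$. A finite non-empty set $A$ is \emph{$*$-connected} if any two of its vertices are joined by a $*$-path in $A$. Its \emph{span}
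$$
\ell(A)=1+\max_{z,w\in A}|z-w|
$$
is the least $\ell$ such that $A$ fits in an $\ell\times\ell$ box. We say that $A$ is \emph{anchored at $u$} if $1+|z-u|\le\ell(A)$ for all $z\in A$. This holds, for instance, when $u\in A$.

\begin{theorem}\label{thm-key}
There is an absolute constant $C_0$ with the following property. Let $\delta\in(0,1)$ and $k\ge C_0\delta^{-2}$. Denote by $E_u$ the event that
$$
\sum_{z\in A}e^{-|\varphi_z|}\ge N^{-\delta}\,\ell(A)\quad\mbox{for every $*$-connected $A\subseteq V_N$ anchored at $u$}.
$$
Then, for $N$ large, $\P(E_u^c)\le N^{-\delta^2/13}$ for all $u\in V_N$.
\end{theorem}

We now compare our argument with earlier ones. The lower bound in \cite{DZ18} rests on the $k$-block-nest program, which extracts from a path a subset that is evenly spread at all scales simultaneously. The upper bound obtains rectangle crossings from the max-flow min-cut theorem, glues them in a Russo-Seymour-Welsh construction, and then estimates the effect of conditioning on the endpoint values along each part of the resulting path. The lower bound on the total mass imports theorems on the maximum and on the level sets of the field. The geometric arguments were later reused for the Liouville heat kernel in \cite{DZZ18}.

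We keep two ideas of \cite{DZ18}. One is that a single layer has size $O(\sqrt k)$ on its own scale, while a chain of boxes has bounded entropy per box. The other is that upper bounds for paths should come from lower bounds for cut sets. The simplifications are as follows.
\begin{itemize}
\item The block-nest is replaced by a recursion between two consecutive scales, closed by the arithmetic-geometric mean inequality. Other inductions over scales for FPP lower bounds appear in \cite{DZ19}, using a flow on a tree of subpaths, and in \cite{DGS21}, using crossings of annuli.
\item The crossings, the gluing and the decomposition of the path are replaced by one application of the width-length inequality of Duffin and Lehman \cite{D62,L79}, directly between $u$ and $v$. We apply it to two weights in whose product the field cancels. A related duality between reciprocal weights was used for effective resistances in \cite{BDG20}. The only topological input is that minimal cut sets are $*$-connected, for which we give Tim\'ar's argument \cite{T13}.
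\item The sampling of the endpoints is handled by two standard devices: the Cameron-Martin shift, as in the theory of multiplicative chaos \cite{RV14}, and a second moment bound improved by concentration, as in the theory of spin glasses \cite{T03}.
\end{itemize}
Apart from elementary facts, we quote only the two textbook Gaussian inequalities in Lemma~\ref{lem-gauss}. The auxiliary percolation statements \cite[Theorems 1.5 and 1.7]{DZ18} are neither used nor reproved.

\smallskip

\noindent{\bf Organization.} Section~\ref{S.key} proves Theorem~\ref{thm-key}, and Section~\ref{S.main} deduces Theorem~\ref{thm-main} from it.

\smallskip

\noindent{\bf Notation convention.} We write $B(x,R)=\{z\in\Z^2:|z-x|\le R\}$ and $\sigma_{z,w}=\E\varphi_z\varphi_w$. Paths are nearest-neighbor and self-avoiding, and logarithms are natural. The constants $C_0,C_1,C_2,C_F$ are absolute. The phrase ``for $N$ large'' allows dependence on $k$, $\gamma$, $\delta$ and $\e$, but not on any vertex.

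\section{Weights of connected sets}\label{S.key}

In this section we prove Theorem~\ref{thm-key}. The idea is that a connected set of span $K^j$ contains order $K$ well-separated pieces of span $K^{j-1}$, and their positions can be chosen in only $e^{O(K)}$ ways. For each choice, the pieces see independent parts of the first $j$ layers. When we pass to the geometric mean of their weights, the number of choices is raised to a power of order $1/K$ and becomes a constant. So each scale costs an absolute constant and the contribution of one new layer, and there are only about $n/k$ scales.

\subsection{Preliminary lemmas}

The layers $\psi_j$ are independent and stationary. Counting the boxes that contain two given vertices, we find
\begin{equation}\label{eq-cov}
\E\psi_{j,z}\psi_{j,w}=k\Big(1-\frac{|z_1-w_1|}{K^j}\Big)_+\Big(1-\frac{|z_2-w_2|}{K^j}\Big)_+ .
\end{equation}
This lies in $[0,k]$ and vanishes when $|z-w|\ge K^j$. Also, $\sigma_{z,z}=km\le n$.

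\begin{lemma}\label{lem-cov}
For all $z,w\in V_N$, we have $1\le2^{\sigma_{z,w}}\le N/(1+|z-w|)$.
\end{lemma}
\begin{proof}
Let $i\ge0$ be minimal with $K^i\ge1+|z-w|$. Only the layers $i\le j<m$ contribute to $\sigma_{z,w}$, so $1\le2^{\sigma_{z,w}}\le\max\{1,K^{m-i}\}$. Both terms in the maximum are at most $N/(1+|z-w|)$.
\end{proof}

\begin{lemma}\label{lem-gauss}
Let $G=\{G_z:z\in B\}$ be a centered Gaussian field on a finite set $B$.

\noindent (a) (Gaussian concentration, \cite[Theorem 5.5]{BLM13}.) Suppose that all variances are at most $\sigma^2$, and that $F:\mathbb R^B\to\mathbb R$ is $1$-Lipschitz for the supremum norm. Then $\E e^{s(F(G)-\E F(G))}\le e^{s^2\sigma^2/2}$ for all real $s$. Consequently, $\P(|F(G)-\E F(G)|\ge t)\le2e^{-t^2/(2\sigma^2)}$ for $t>0$.

\noindent (b) (Dudley-Fernique bound, \cite[Theorem 4.1]{A90}.) Suppose that $B$ is a $b\times b$ box, and that $\E(G_z-G_w)^2\le|z-w|/b$ for all $z,w\in B$. Then $\E\max_{z\in B}G_z\le C_F$.
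\end{lemma}

Define $M_j(x)=\max\{|\psi_{j,z}|:z\in B(x,2K^j)\}$.

\begin{lemma}\label{lem-max}
For all $j\ge0$, $x\in\Z^2$ and $s>0$, we have $\E e^{sM_j(x)}\le C_1e^{ks^2}$.
\end{lemma}
\begin{proof}
The box $B(x,2K^j)$ has side $b\le5K^j$, and \eqref{eq-cov} gives
$$
\E(\psi_{j,z}-\psi_{j,w})^2\le4k|z-w|/K^j\le20k|z-w|/b .
$$
By Lemma~\ref{lem-gauss}(b), the maxima of $\psi_j$ and of $-\psi_j$ over the box have mean at most $C_F\sqrt{20k}$. Applying Lemma~\ref{lem-gauss}(a) to each of them, we get
$$
\E e^{sM_j(x)}\le2\exp\big(sC_F\sqrt{20k}+ks^2/2\big)\le2\exp\big(10C_F^2+ks^2\big).
$$
Take $C_1=2e^{10C_F^2}$.
\end{proof}

\subsection{The negative moment recursion}

Let $\cA_j(x)$ be the family of $*$-connected subsets of $B(x,2K^j)$ with span at least $K^j$. We will use the following observation twice:
\begin{equation}\label{eq-local}
\mbox{a $*$-connected set of span at least $K^j$ that meets $B(x,K^j)$ contains a member of $\cA_j(x)$.}
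\end{equation}
Indeed, if the set lies in $B(x,2K^j)$, it is itself a member. Otherwise, follow a $*$-path in the set from $B(x,K^j)$ until it first reaches distance $2K^j$ from $x$.

The quantity in the recursion is the normalized minimal weight
$$
X_j(x)=K^{-j}\min_{A\in\cA_j(x)}\ \sum_{z\in A}\exp\Big(-\sum_{i=0}^j|\psi_{i,z}|\Big).
$$
It depends only on $\psi_0,\ldots,\psi_j$ inside $B(x,2K^j)$, and its law does not depend on $x$.

\begin{prop}\label{prop-moment}
Let $C_2=25\cdot1600^{25}\,C_1$. For all $j\ge0$ and $0<s\le1$,
$$
\E X_j(0)^{-s}\le\big(C_2e^{ks^2}\big)^{j+1}.
$$
\end{prop}
\begin{proof}
The case $j=0$ follows from $X_0(0)\ge e^{-M_0(0)}$ and Lemma~\ref{lem-max}. Let $j\ge1$, and put $R=K^{j-1}$ and $L=\lceil K/25\rceil$.

Consider the $*$-connected subsets of $B(0,2K)$ with exactly $K$ elements. Each is the range of a $*$-path with fewer than $2K$ steps, obtained by walking around a spanning tree. Hence there are at most $(4K+1)^28^{2K}\le1600^K$ of them. In each one, use the pigeonhole principle to select $L$ points that are congruent modulo $5\Z^2$. The selected $L$-point sets form a deterministic family $\cI$ with $\#\cI\le1600^{25L}$. For $I\in\cI$, the boxes $B(Ry,2R)$, $y\in I$, are at distance at least $R$ from one another. By \eqref{eq-cov}, the variables $X_{j-1}(Ry)$, $y\in I$, are therefore independent.

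Now let $A\in\cA_j(0)$. The set $\bar A=\{(\lfloor z_1/R\rfloor,\lfloor z_2/R\rfloor):z\in A\}$ is a $*$-connected subset of $B(0,2K)$. It has at least $K$ elements, because one of the two coordinates takes at least $KR$ values on $A$. Thus $\bar A$ has a $*$-connected subset with exactly $K$ elements, and so contains some $I\in\cI$. For each $y\in I$, the set $A$ meets $B(Ry,R)$, and by \eqref{eq-local} it contains a member of $\cA_{j-1}(Ry)$. These $L$ subsets of $A$ are disjoint, and $|\psi_{j,z}|\le M_j(0)$ on them. It follows that
$$
X_j(0)\ \ge\ e^{-M_j(0)}\min_{I\in\cI}\frac1K\sum_{y\in I}X_{j-1}(Ry)\ \ge\ \frac{e^{-M_j(0)}}{25}\min_{I\in\cI}\prod_{y\in I}X_{j-1}(Ry)^{1/L},
$$
where the second step is the arithmetic-geometric mean inequality. Raising this to the power $-s$ and bounding a maximum by a sum gives
$$
X_j(0)^{-s}\le25\,e^{sM_j(0)}\Big(\sum_{I\in\cI}\prod_{y\in I}X_{j-1}(Ry)^{-s}\Big)^{1/L}.
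$$
The variable $M_j(0)$ is independent of the last factor, and each product has mean $(\E X_{j-1}(0)^{-s})^L$. By Jensen's inequality and Lemma~\ref{lem-max},
$$
\E X_j(0)^{-s}\le25\,C_1e^{ks^2}(\#\cI)^{1/L}\,\E X_{j-1}(0)^{-s}\le C_2e^{ks^2}\,\E X_{j-1}(0)^{-s}.
$$
The proposition follows by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-key}}

Take $s=\delta/6$ and $C_0=36\log C_2$, so that $C_2e^{ks^2}\le e^{2ks^2}\le K^{3s^2}$. To account for the layers above $j$, put
$$
Y_j(x)=X_j(x)\prod_{i=j+1}^me^{-M_i(x)},\qquad0\le j\le m .
$$
The factors are independent. Hence Proposition~\ref{prop-moment} and Lemma~\ref{lem-max} give $\E Y_j(x)^{-s}\le K^{3s^2(m+1)}\le(KN)^{3s^2}$. By Markov's inequality,
$$
\P\big(Y_j(x)<KN^{-\delta}\big)\le(KN^{-\delta})^s(KN)^{3s^2}\le KN^{-\delta^2/12}.
$$
There are $(m+1)(2K+1)^2$ pairs $(j,x)$ with $0\le j\le m$ and $x\in u+K^jB(0,K)$. So for $N$ large, with probability at least $1-N^{-\delta^2/13}$, all these pairs satisfy $Y_j(x)\ge KN^{-\delta}$.

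We claim that $E_u$ then occurs. Let $A\subseteq V_N$ be $*$-connected and anchored at $u$. Since $\ell(A)\le N<K^{m+1}$, there is $0\le j\le m$ with $K^j\le\ell(A)<K^{j+1}$. Then $A\subseteq B(u,K^{j+1})$, so $A$ meets $B(x,K^j)$ for some $x\in u+K^jB(0,K)$. By \eqref{eq-local}, $A$ contains a member of $\cA_j(x)$. On that member, $|\varphi_z|\le\sum_{i=0}^j|\psi_{i,z}|+\sum_{i=j+1}^mM_i(x)$. Therefore
$$
\sum_{z\in A}e^{-|\varphi_z|}\ge K^jY_j(x)\ge K^{j+1}N^{-\delta}\ge N^{-\delta}\ell(A),
$$
as required. \qed

\section{Proof of Theorem~\ref{thm-main}}\label{S.main}

We first bound the normalizing constant of $\mu_\gamma$ from below and prove two deterministic facts about cut sets. We then show that, for distant $u$ and $v$, both bounds on the distance hold on $E_u\cap E_v$, for the shifted field that arises from sampling $u$ and $v$.

Until Section~\ref{S.sharp} we assume $0<\gamma\le\sqrt{\log2}$. Then $\gamma<1$, and Lemma~\ref{lem-cov} gives
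\begin{equation}\label{eq-shift}
1\le e^{\gamma^2\sigma_{z,w}}\le\frac N{1+|z-w|}\qquad\mbox{for }z,w\in V_N .
\end{equation}
At most $8i$ vertices lie at distance $i\ge1$ from a given vertex, so for $t\ge1$,
\begin{equation}\label{eq-pairs}
N^{-4}\sum_{u,v\in V_N:\ |u-v|\le t}e^{\gamma^2\sigma_{u,v}}\le\frac{1+8t}N\le\frac{9t}N .
\end{equation}

\subsection{The total mass}

Let $W=N^{-2}\sum_{z\in V_N}e^{\gamma\varphi_z-\gamma^2km/2}$, so that $W\mu_\gamma(z)=N^{-2}e^{\gamma\varphi_z-\gamma^2km/2}$.

\begin{lemma}\label{lem-mass}
For every $\rho>0$, we have $\P(W<N^{-\rho})\to0$ as $N\to\infty$.
\end{lemma}
\begin{proof}
We have $\E W=1$, and $\E W^2\le9$ by \eqref{eq-pairs} with $t=N$. The Paley-Zygmund inequality gives $\P(W\ge1/2)\ge1/36$. As a function of $\varphi$, $\log W$ is $1$-Lipschitz for the supremum norm, so by Lemma~\ref{lem-gauss}(a),
$$
\P\big(|\log W-\E\log W|\ge t\big)\le2e^{-t^2/(2n)} .
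$$
For $t=3\sqrt n$ the right side is less than $1/36$, which forces $\E\log W\ge-\log2-3\sqrt n$. Now apply the same inequality with $t=\frac12\rho\log N$.
\end{proof}

\subsection{Paths and cut sets}

Fix distinct $u,v\in V_N$. A \emph{cut set} is a subset of $V_N$ that meets every path from $u$ to $v$ in $V_N$. It is allowed to contain $u$ or $v$. For $g:V_N\to(0,\infty)$, let $d^g(u,z)$ be the minimum of $\sum_{w\in P}g(w)$ over paths $P$ from $u$ to $z$ in $V_N$. The first lemma is the vertex form of the width-length inequality \cite{D62,L79}.

\begin{lemma}\label{lem-wl}
Let $g,h:V_N\to(0,\infty)$. If $\sum_{z\in S}h(z)\ge1$ for every cut set $S$, then
$$
d^g(u,v)\le\sum_{z\in V_N}g(z)h(z).
$$
\end{lemma}
\begin{proof}
Write $f(z)=d^g(u,z)$. For $0<t\le f(v)$, let $S_t=\{z:f(z)-g(z)<t\le f(z)\}$. On any path from $u$ to $v$, consider the first vertex $z$ with $f(z)\ge t$. Either $z=u$ and $f(z)-g(z)=0<t$, or $z$ has a predecessor $w$ and $f(z)-g(z)\le f(w)<t$. Thus $S_t$ is a cut set, and $1\le\sum_{z\in S_t}h(z)$. Integrate this over $t\in(0,f(v)]$. Each $z$ lies in $S_t$ for an interval of values of $t$ of length at most $g(z)$, and the lemma follows.
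\end{proof}

\begin{lemma}\label{lem-cut}
A cut set $S$ that is minimal under inclusion is $*$-connected, and is anchored at $u$ or at $v$.
\end{lemma}
\begin{proof}
For the first claim we follow \cite{T13}. Suppose that $S$ splits into non-empty sets $S_1,S_2$ at $\ell_\infty$-distance at least $2$. By minimality, there is a path $P_i$ from $u$ to $v$ avoiding $S_i$, for $i=1,2$. View paths as edge sets, added modulo $2$. All degrees in $P_1+P_2$ are even, so $P_1+P_2$ is a sum of unit squares (four-cycles) of $V_N$. No unit square meets both $S_1$ and $S_2$. We can thus write $P_1+P_2=F_1+F_2$, where $F_i$ is a sum of unit squares avoiding $S_i$. The edge set $P_1+F_1=P_2+F_2$ avoids both $S_1$ and $S_2$, and its vertices of odd degree are exactly $u$ and $v$. It therefore contains a path from $u$ to $v$ avoiding $S$, a contradiction.

For the second claim, take an $\ell(S)\times\ell(S)$ box $Q$ with $S\subseteq Q\subseteq V_N$. It suffices to show that $Q$ contains $u$ or $v$, and we may assume $Q\ne V_N$. Then $V_N\setminus Q$ is a union of full rows and full columns of $V_N$, with at least one of each. Hence it is connected. Since it avoids $S$, it cannot contain both $u$ and $v$.
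\end{proof}

\subsection{Lower and upper bounds for Theorem~\ref{thm-main}}

Set $\delta=\e/3$ and $C=9C_0$, so that Theorem~\ref{thm-key} applies. For $u,v\in V_N$, define the shifted weights
$$
g_{u,v}(z)=\exp\big(\gamma\varphi_z+\gamma^2\sigma_{z,u}+\gamma^2\sigma_{z,v}\big),
$$
and let $D_{u,v}=d^{g_{u,v}}(u,v)$.

\begin{prop}\label{prop-shifted}
Let $N$ be large and $|u-v|>N^{1-\delta}$. On the event $E_u\cap E_v$, we have $N^{1-\e}\le D_{u,v}\le N^{1+\e}$.
\end{prop}
\begin{proof}
Let $r(z)=1+\min\{|z-u|,|z-v|\}$. The larger of $|z-u|$ and $|z-v|$ is at least $\frac12N^{1-\delta}$, so \eqref{eq-shift} yields
\begin{equation}\label{eq-g}
e^{-|\varphi_z|}\le g_{u,v}(z)\le\frac{2N^{1+\delta}}{r(z)}\,e^{|\varphi_z|}.
\end{equation}

A path from $u$ to $v$ is $*$-connected, is anchored at $u$, and has span at least $N^{1-\delta}$. By \eqref{eq-g} and the definition of $E_u$, we get $D_{u,v}\ge N^{1-2\delta}\ge N^{1-\e}$.

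For the upper bound, take
$$
h(z)=\frac{N^\delta}{r(z)}\,e^{-|\varphi_z|}.
$$
By Lemma~\ref{lem-cut}, every cut set contains a $*$-connected set $S$ anchored at $u$ or at $v$. We have $r(z)\le\ell(S)$ on $S$, so $\sum_{z\in S}h(z)\ge1$ on the event $E_u\cap E_v$. Lemma~\ref{lem-wl} and \eqref{eq-g} now give
$$
D_{u,v}\le2N^{1+2\delta}\sum_{z\in V_N}\frac1{r(z)^2}\le4N^{1+2\delta}\Big(1+\sum_{i=1}^{N-1}\frac{8i}{(1+i)^2}\Big)\le4N^{1+2\delta}(1+8\log N),
$$
which is at most $N^{1+\e}$ for $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Recall the Cameron-Martin formula: if $\xi$ is a linear combination of the $\varphi_z$ and $F\ge0$ is measurable, then
\begin{equation}\label{eq-CM}
\E\big[e^\xi F(\varphi)\big]=e^{\E\xi^2/2}\,\E F\big((\varphi_z+\E\xi\varphi_z)_{z\in V_N}\big).
\end{equation}
Let $J=[N^{1-\e},N^{1+\e}]$ and $\Delta=\mu_\gamma\times\mu_\gamma(\{(u,v):d_\gamma(u,v)\notin J\})$. For $\xi=\gamma(\varphi_u+\varphi_v)$ we have $\E\xi^2/2=\gamma^2(km+\sigma_{u,v})$, and the shift in \eqref{eq-CM} turns $d_\gamma(u,v)$ into $D_{u,v}$. Hence
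$$
\E[W^2\Delta]=N^{-4}\sum_{u,v\in V_N}e^{\gamma^2\sigma_{u,v}}\,\P(D_{u,v}\notin J).
$$
By \eqref{eq-pairs}, the pairs with $|u-v|\le N^{1-\delta}$ contribute at most $9N^{-\delta}$. For every other pair, Proposition~\ref{prop-shifted} and Theorem~\ref{thm-key} give $\P(D_{u,v}\notin J)\le2N^{-\delta^2/13}$ for $N$ large. Using \eqref{eq-pairs} again, with $t=N$, we obtain
$$
\E[W^2\Delta]\le9N^{-\delta}+18N^{-\delta^2/13}\le27N^{-\e^2/117}.
$$
By Markov's inequality,
$$
\P(\Delta>N^{-\rho})\le\P(W<N^{-\rho})+27N^{3\rho-\e^2/117}.
$$
For $\rho=\e^2/400$ the second term tends to $0$, and so does the first by Lemma~\ref{lem-mass}.
\end{proof}

\subsection{Proof of the claim in Remark~\ref{rem-sharp}}\label{S.sharp}

Let $\gamma_*=\sqrt{\log2}$ and $\gamma>(1+\e)\gamma_*$. Put $a=(1+\e)\gamma_*^2/\gamma$, so that $a<\gamma_*$ and $e^{\gamma an}=N^{1+\e}$. Let $U=\{z\in V_N:\varphi_z\le an\}$. Since $d_\gamma(u,v)\ge e^{\gamma\varphi_u}$,
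$$
\mu_\gamma\times\mu_\gamma\big(\{d_\gamma\le N^{1+\e}\}\big)\le\mu_\gamma(U)\le\mu_{\gamma_*}(U).
$$
The second inequality holds because $\mu_\gamma(z)$ is proportional to $e^{\gamma(\varphi_z-an)}$, which is non-increasing in $\gamma$ for $z\in U$ and increasing for $z\notin U$. Define $W$ with the parameter $\gamma_*$. By \eqref{eq-CM} and the Gaussian tail bound, there is $c>0$ such that for $N$ large,
$$
\E[W\mu_{\gamma_*}(U)]=\P(\varphi_0+\gamma_*km\le an)\le N^{-c},
$$
where we used $n-k<km\le n$. Markov's inequality and Lemma~\ref{lem-mass} with $\rho=c/2$ show that $\mu_{\gamma_*}(U)\to0$ in probability. \qed

\end{document}
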